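\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\def\hajos{Haj\'{o}s}

\title{A short proof that subcubic edge-chromatic\\ critical graphs have many edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P^*$ be the Petersen graph minus a vertex. Cranston and Rabern proved that
every edge-chromatic critical graph with maximum degree 3, except $P^*$, has
average degree at least $\frac{46}{17}$, and that this is sharp. We give a
short, self-contained proof. It rests on the observation that three consecutive
vertices with neighbors of degree 2, taken together with those neighbors, behave
like a single vertex of degree 2. One further lemma gives their bound
$\frac{84}{31}$, for which they needed a computer-generated proof of about 100
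pages.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and a \emph{3-coloring} is a proper
edge-coloring with three colors. A connected graph $G$ with maximum degree 3 is
\emph{3-critical} if $G$ has no 3-coloring but $G-e$ has one for each edge $e$.
We write $a(G)$ for the average degree of $G$. A \emph{$k$-vertex} is a vertex of
degree $k$, and a \emph{$k$-neighbor} is a neighbor of degree $k$.

Deleting a vertex from the Petersen graph leaves a 3-critical graph $P^*$, which
is a 6-cycle whose three pairs of opposite vertices are joined by paths of length
2. Jakobsen~\cite{J73,J74} proved that $a(G)\ge a(P^*)=\frac83$ for every
3-critical graph $G$. By a theorem of Cariolaro and Cariolaro~\cite{CC}, no other
graph attains this value. For recent work on the structure of 3-critical graphs,
see Chen and Shan~\cite{CS}.

To form a \emph{\hajos\ join} of disjoint graphs $G_1$ and $G_2$, delete an edge
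$u_iv_i$ from each $G_i$, identify $u_1$ with $u_2$, and add the edge $v_1v_2$. A
subcubic \hajos\ join of two copies of $P^*$ is 3-critical~\cite{J73} and has 17
vertices and 23 edges. So the following theorem is sharp.

\begin{thm}[Cranston and Rabern~\cite{CR}]\label{thm:main}
If $G$ is 3-critical and $G\ne P^*$, then $a(G)\ge\frac{46}{17}$.
\end{thm}

Our aim is to simplify its proof. From~\cite{CR} we keep the division into poor
and rich vertices and the counting step (Lemma~\ref{lem:count}). The possible
shapes of poor fragments were also found there, for a minimal counterexample.
What we replace is the reducibility argument. In~\cite{CR} it uses reductions for
triangles, ladders, and \hajos\ joins, a long case analysis for two large
fragments, and a chain-rerouting lemma due to Woodall. We instead extend the
subcubic case of Vizing's Adjacency Lemma from 2-vertices to certain vertex sets
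(Lemma~\ref{lem:rules}), and we find such sets by studying words of five letters.
The proof needs no minimal counterexample and quotes no earlier result.

The closest earlier idea is Woodall's~\cite[Lemmas 8--10]{CR}, who applies one
recoloring lemma both to a 2-vertex and to a fragment of order 5. Adding colors
in $\mathbb Z_2^2$ across an edge-cut is the classical idea behind the Parity
Lemma (see~\cite{FV}). Tracking boundary colors under Kempe swaps is also
standard; it underlies the notion of fixability in~\cite{CRfix}.

The same tools give a proof by hand of the computer-assisted theorem
of~\cite{CR}. This is done in Section~\ref{sec:improved}, which is not needed for
Theorem~\ref{thm:main}.

\begin{thm}[Cranston and Rabern~\cite{CR}]\label{thm:improved}
If $G$ is 3-critical and $a(G)<\frac{84}{31}$, then $G$ is $P^*$ or a \hajos\
join of two copies of $P^*$.
\end{thm}

\section{Tight sets, poor fragments, proof of the main theorem}

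We first set up our tools. We then prove Theorem~\ref{thm:main}, assuming one
lemma whose proof is deferred to Section~\ref{sec:red}. Throughout, $G$ is
3-critical.

The \emph{colors} are the nonzero elements of $\mathbb Z_2^2$, and $x,y,z$ always
denote the three colors in some order. Three colors sum to 0 exactly when they
are distinct. A \emph{labeling} gives a color to each edge of $G$; it is
\emph{proper at} a vertex if the edges at that vertex have distinct colors.

Let $S$ be a nonempty set of vertices. Its \emph{boundary edges} are those with
exactly one end in $S$, and $\sigma(S)$ is the sum of their colors. An
\emph{$S$-coloring} is a labeling that is proper at each vertex outside $S$. One
always exists: take an edge $e$ with an end in $S$, 3-color $G-e$, and give $e$ a
color missing at its other end. To \emph{repair} $S$ is to recolor edges with
both ends in $S$ so that the labeling becomes proper at each vertex of $S$. Since
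$G$ has no 3-coloring, $S$ can never be repaired in an $S$-coloring.

In an $S$-coloring, let $e$ be a boundary edge colored $x$ or $y$. The
\emph{$(x,y)$-chain at $e$} leaves $S$ along $e$ and follows edges colored $x$
and $y$ until it returns to $S$ or cannot continue. Two $(x,y)$-chains are equal
or edge-disjoint. The \emph{$(x,y)$-swap at $e$} exchanges $x$ and $y$ on this
chain. It yields another $S$-coloring, and it changes at most one boundary edge
besides $e$. In particular,
\begin{equation}\label{eq:three}
\text{no three boundary edges have equal colors in every $S$-coloring.}
\end{equation}

Call $S$ \emph{tight} if $\sigma(S)=0$ in every $S$-coloring. Call $S$
\emph{absorbing} if it can be repaired in every labeling with $\sigma(S)\ne0$.
Every absorbing set is tight, and a single 2-vertex is absorbing.

\begin{lem}\label{lem:rules}
Let $S$ be tight and let $T$ be absorbing.
\begin{enumerate}
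\item[(a)] If a 3-vertex $v\notin S$ has at least two neighbors in $S$, then
$S+v$ is tight. If moreover $S$ is absorbing, then so is $S+v$.
\item[(b)] If $S\cap T=\emptyset$, then no 3-vertex outside $S\cup T$ has
neighbors in both $S$ and $T$.
\item[(c)] If $S\cap T$ is a single 2-vertex, with one neighbor in $S$ and the
other in $T$, then $S\cup T$ is tight.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Any labeling can be made proper at $v$ by recoloring two edges from $v$ to
$S$. The colors at $v$ then sum to 0, so $\sigma(S)=\sigma(S+v)$. Both statements
follow.

(b) Suppose such a vertex has an edge $e$ to $S$, an edge $f$ to $T$, and a third
edge $g$. Take any $(S\cup T)$-coloring, and let $z$ be the color of $g$. One of
$\sigma(S),\sigma(T)$ is 0, for if $\sigma(T)\ne0$, then repairing $T$ gives an
$S$-coloring. This remains true after exchanging the colors of $e$ and $f$, which
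adds $z$ to both sums. Hence in every $(S\cup T)$-coloring, one sum is 0 and the
other is the color of $g$.

Making this exchange if necessary, assume $\sigma(S)=0$ and $\sigma(T)=z$. Let
$x$ be the color of $e$, and do the $(x,z)$-swap at $e$. Now $g$ has color $x$,
so $\sigma(T)$ must have changed, and the chain ends in $T$. But then
$\sigma(S)=y$ and $\sigma(T)=x$, and neither is 0.

(c) Let $S\cap T=\{u\}$, where $u$ has neighbors $v\in S$ and $w\in T$. Suppose
that $\sigma(S\cup T)\ne0$ in some $(S\cup T)$-coloring. Let $s$ be the sum
$\sigma(S)$ with the edge $uw$ omitted, and let $t$ be the sum $\sigma(T)$ with
$uv$ omitted. Then $s+t=\sigma(S\cup T)$, so $s\ne t$. Recolor $uv$ with a color
other than $t$, using $s$ if $s\ne0$. Now $\sigma(T)\ne0$, so we can repair $T$.
In the resulting $S$-coloring $uw$ does not have color $s$. Thus
$\sigma(S)\ne0$, a contradiction.
\end{proof}

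Each edge of $G$ meets at least three others, since otherwise it could be colored
last. So all degrees are 2 or 3, and no two 2-vertices are adjacent. By
Lemma~\ref{lem:rules}(b), a 3-vertex has at most one 2-neighbor. As
in~\cite{CR}, it is \emph{poor} if it has one and \emph{rich} if it has none. A
\emph{(poor) fragment} is the vertex set of a component of the subgraph induced
by the poor vertices, so it induces a path or a cycle. For a fragment $A$, let
$A^+$ consist of $A$ and its 2-neighbors.

\begin{lem}\label{lem:grow}
Let $S$ be tight.
\begin{enumerate}
\item[(a)] If a poor vertex $v\notin S$ has a neighbor in $S$, then its
2-neighbor lies in $S$.
\item[(b)] If a fragment $D$ is disjoint from $S$ and adjacent to a 3-vertex of
$S$, then $S$ contains every 2-neighbor of $D$, and $S\cup D$ is tight.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Lemma~\ref{lem:rules}(b) with $T$ the 2-neighbor of $v$. For (b),
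take $v\in D$ adjacent to a 3-vertex of $S$. By (a), its 2-neighbor is also in
$S$, so $S+v$ is tight by Lemma~\ref{lem:rules}(a). Repeat this along $D$.
\end{proof}

The next lemma supplies the tight sets that we need. It is proved in
Section~\ref{sec:red}.

\begin{lem}\label{lem:frag}
If $G\ne P^*$, then each fragment $A$ induces a path, and $|A|\le6$. If
$|A|\ge3$, then $A^+$ is tight and contains exactly three 2-vertices. If
$|A|\ge4$, then $A^+$ is absorbing.
\end{lem}

For the rest of this section, assume $G\ne P^*$. Since each fragment is a path,
exactly two edges join it to rich vertices. For a 3-vertex $v$, let $F(v)$ be the
fragment containing $v$, or $\emptyset$ if $v$ is rich. For a rich vertex $w$,
let $p(w)=\sum_{v\in N(w)}|F(v)|$.

\begin{lem}[{\cite[Lemma 5]{CR}}]\label{lem:count}
Let $k>0$. If $p(w)\le k$ for every rich vertex $w$, then
$a(G)\ge\frac{8k+12}{3k+4}$.
\end{lem}

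\begin{proof}
Let $n_i$ be the number of $i$-vertices. There are $2n_2$ poor vertices, and each
is counted twice in $\sum_w p(w)$. Thus $4n_2\le k(n_3-2n_2)$, and so
$a(G)=2+\frac{n_3}{n_2+n_3}\ge2+\frac{2k+4}{3k+4}$.
\end{proof}

\begin{lem}\label{lem:same}
If a rich vertex $w$ has two neighbors in a fragment $A$, then $p(w)\le10$. If
equality holds, then $|A|=5$ or $G$ has a fragment of order 6.
\end{lem}

\begin{proof}
Let $D=F(v)$, where $v$ is the third neighbor of $w$. Then $D\ne A$ and
$p(w)=2|A|+|D|$. As $|D|\le6$, we may assume $|A|\ge3$. Now $A^++w$ is tight. By
Lemma~\ref{lem:grow}(b), so is $S=(A^++w)\cup D$, and each vertex of $A\cup D$ is
adjacent to one of the three 2-vertices of $A^+$. Hence $|A|+|D|\le6$. If
equality held, then $S$ would have exactly one boundary edge (at $w$ if
$D=\emptyset$, and at $D$ otherwise), forcing $\sigma(S)\ne0$. So $|A|+|D|\le5$,
and $p(w)\le|A|+5\le10$.
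\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By Lemma~\ref{lem:count} with $k=10$, we need only rule out a rich vertex $w$
with $p(w)\ge11$. Let $A,B,D$ be the sets $F(v)$ for the three neighbors $v$ of
such a vertex, with $|A|\ge|B|\ge|D|$. They are disjoint by
Lemma~\ref{lem:same}. Clearly $|A|\ge4$, and $|B|\ge3$ because $|A|\le6$. So
$A^+$ is absorbing and $B^+$ is tight. By Lemma~\ref{lem:rules}(b), they share a
2-vertex.

Suppose they share more than one. The 2-vertices of $A^+$ have six neighbors in
all, so four of these lie in $A$, two in $B$, and none in $D$. Then $|A|=4$, and
hence $|D|\ge3$. So $D^+$ is tight and disjoint from $A^+$, contrary to
Lemma~\ref{lem:rules}(b).

Thus they share exactly one. By Lemma~\ref{lem:rules}(c) and (a), the set
$(A^+\cup B^+)+w$ is tight. It contains just five 2-vertices, and by
Lemma~\ref{lem:grow}(b) each vertex of $A\cup B\cup D$ is adjacent to one of
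them. Therefore $p(w)=|A|+|B|+|D|\le10$, a contradiction.
\end{proof}

\section{Reducibility}\label{sec:red}

Lemma~\ref{lem:frag} will follow from four claims. For a poor vertex $v_i$, we
always write $u_i$ for its 2-neighbor.

\begin{clm}\label{clm:distinct}
If $v_1v_2v_3$ is a path of poor vertices, then $u_1,u_2,u_3$ are distinct and
$v_1v_3\notin E(G)$.
\end{clm}

\begin{proof}
If $u_1=u_2$, then the triangle $\{u_1,v_1,v_2\}$ is absorbing: when its boundary
edges at $v_1,v_2$ have colors $x,y$, give $v_1u_1,v_2u_1,v_1v_2$ the colors
$y,x,z$. As $u_3$ is not in the triangle, this contradicts
Lemma~\ref{lem:grow}(a). So $u_1\ne u_2$, and likewise $u_2\ne u_3$. If
$v_1v_3\in E(G)$, then the same argument gives $u_1\ne u_3$.

So if the claim fails, then exactly one of $v_1v_3\in E(G)$ and $u_1=u_3$ holds.
In both cases the set $S$ of all the $v_i$ and $u_i$ has three boundary edges.
By~\eqref{eq:three}, take an $S$-coloring in which their colors are not all
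equal. We obtain a contradiction by repairing $S$.

If $v_1v_3\in E(G)$, then each edge $v_iu_i$ has two colors available at $u_i$,
and these three pairs are not all the same. So we can give these edges distinct
available colors. Give each side of the triangle $v_1v_2v_3$ the color just used
at the opposite vertex.

If $u_1=u_3$, let $\alpha,\beta,\gamma$ be the boundary colors at $v_1,v_3,u_2$.
By symmetry $\alpha\ne\gamma$. Choose a color $\delta\notin\{\alpha,\beta\}$.
Color $v_2u_2$ with $\alpha$, both $v_2v_3$ and $v_1u_1$ with $\delta$, $v_1v_2$
with $\alpha+\delta$, and $v_3u_1$ with $\beta+\delta$.
\end{proof}

The \emph{comb} on a path $v_1v_2v_3$ of poor vertices is
$K=\{v_1,v_2,v_3,u_1,u_2,u_3\}$. By Claim~\ref{clm:distinct}, it has five
boundary edges: $f_0$ at $v_1$, then $f_1,f_2,f_3$ at $u_1,u_2,u_3$, and $f_4$ at
$v_3$ (Figure~\ref{fig:comb}). The \emph{word} of a labeling is
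$c_0c_1c_2c_3c_4$, where $c_i$ is the color of $f_i$. A \emph{run} is a maximal
block of equal consecutive letters; it is \emph{even} or \emph{odd} according to
its length.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[three/.style={circle,draw,inner sep=1.2pt},
                    two/.style={rectangle,draw,inner sep=2.5pt}]
\foreach \i in {1,2,3}{
  \node[three] (v\i) at (1.5*\i,0) {$v_{\i}$};
  \node[two] (u\i) at (1.5*\i,1) {$u_{\i}$};
  \draw (v\i)--(u\i);
  \draw (u\i)-- node[right]{$f_{\i}$} (1.5*\i,2);}
\draw (0.2,0)-- node[below]{$f_0$} (v1);
\draw (v1)--(v2);
\draw (v2)--(v3);
\draw (v3)-- node[below]{$f_4$} (5.8,0);
\end{tikzpicture}
\caption{A comb and its boundary edges. The boxes are 2-vertices.}
\label{fig:comb}
\end{figure}

\begin{clm}\label{clm:run}
If the word of a labeling has an even run, then $K$ can be repaired.
\end{clm}

\begin{proof}
Let $e_0,e_1,e_2,e_3$ be the edges $f_0,v_1v_2,v_2v_3,f_4$. Call $v_i$
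\emph{good} if $e_{i-1}$ and $e_i$ have distinct colors, one of which is $c_i$.
In this case we can use the third color on $v_iu_i$. So it suffices to make each
$v_i$ good.

Let $c_j\cdots c_k$ be an even run, with letter $x$. Color $e_j,\dots,e_{k-1}$
alternately with $x$ and $y$, starting and ending with $x$. This keeps the color
of $e_0$ if $j=0$, and that of $e_3$ if $k=4$. For $i=1,\dots,j-1$ in turn, give
$e_i$ the color $c_i$, unless $e_{i-1}$ has that color, in which case give $e_i$
a color other than $c_i$ and $x$. Now $v_1,\dots,v_{j-1}$ are good. Also, if
$j>0$, then $e_{j-1}$ does not have color $x$, since $c_{j-1}\ne x$. Do the same
from the other end of the comb. Then each $v_i$ with $j\le i\le k$ is good as
well.
\end{proof}

\begin{clm}\label{clm:tight}
Every comb $K$ is tight.
\end{clm}

\begin{proof}
In this proof, a word means the word of some $K$-coloring. By
Claim~\ref{clm:run}, all its runs are odd.

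First we show that every word uses all three colors. A word that omits $z$ has an
odd number of runs, alternating between $x$ and $y$, so $c_0=c_4$. This must
still hold after the $(x,y)$-swap at $f_0$, so that swap changes exactly $c_0$
and $c_4$. Either before or after it we have $c_0=c_1$, which forces $c_1=c_2$.
By symmetry $c_2=c_3$. Thus every word omitting $z$ has $c_1=c_2=c_3$. But the
$(x,y)$-swap at $f_1$ destroys this property.

So the colors occur in a word with multiplicities $3,1,1$ or $2,2,1$. In the
first case $\sigma(K)=0$. Suppose the second case occurs, and choose such a word
in which the unrepeated letter, say $c_k=z$, has $k$ as small as possible.

Suppose $k>0$, and say $c_{k-1}=y$. The $(y,z)$-swap at $f_k$ cannot remove $z$
from the word, so its chain ends at one of the two boundary edges colored $y$. By
the choice of $k$, this is not $f_{k-1}$. So the $(y,z)$-swap at $f_{k-1}$
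changes only $c_{k-1}$, and it creates the even run $zz$.

Hence $k=0$, and we may assume that the word is $zxyxy$. The $(x,y)$-swap at
$f_1$ turns it into $zyyxy$, $zyxxy$, $zyyyy$, or $zyyxx$. Each of these has an
even run, a contradiction.
\end{proof}

\begin{clm}\label{clm:four}
If $v_1v_2v_3v_4$ is a path of poor vertices and $K$ is the comb on $v_1v_2v_3$,
then $u_4=u_1$ and $K+v_4$ is absorbing.
\end{clm}

\begin{proof}
By Claim~\ref{clm:tight} and Lemma~\ref{lem:grow}(a), $u_4\in K$. So $u_4=u_1$,
by Claim~\ref{clm:distinct} applied to $v_2v_3v_4$. Thus $f_1$ and $f_4$ both end
at $v_4$. Take a labeling in which $K+v_4$ cannot be repaired, and let $z$ be the
color of the third edge at $v_4$. Coloring $f_1$ and $f_4$ with $x$ and $y$ in
the two possible orders gives the words $c_0xc_2c_3y$ and $c_0yc_2c_3x$. Each has
sum $\sigma(K+v_4)$, and by Claim~\ref{clm:run} each has only odd runs.

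If $c_3=z$, then $c_2\ne z$, say $c_2=x$, and the first word must be $xxxzy$.
Otherwise say $c_3=y$. Then $c_2=y$, so the words are $c_0xyyy$ and $c_0yyyx$,
and hence $c_0=z$. In both cases $\sigma(K+v_4)=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:frag}}]
Let $A$ induce the path or cycle $v_1\cdots v_t$. If it is a cycle, then $t\ge4$
by Claim~\ref{clm:distinct}, and $u_1$ is adjacent to $v_1$, $v_4$, and $v_{t-2}$
by Claim~\ref{clm:four}. So $t=6$, opposite vertices share their 2-neighbors, and
$G=P^*$ because $G$ is connected. Thus $A$ induces a path, with $u_i=u_{i+3}$ for
$1\le i\le t-3$. Since $u_1$ has only two neighbors, $t\le6$.

If $t\ge3$, then the 2-vertices of $A^+$ are the distinct vertices
$u_1,u_2,u_3$. For $t=3$, the set $A^+$ is tight by Claim~\ref{clm:tight}. For
$t\ge4$ it is absorbing, by Claim~\ref{clm:four} followed by
Lemma~\ref{lem:rules}(a) for each of $v_5,\dots,v_t$.
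\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{The improved bound without a computer}\label{sec:improved}

For Theorem~\ref{thm:improved} we must also handle rich vertices $w$ with
$p(w)=10$.

\begin{lem}\label{lem:43}
Let $G\ne P^*$, and let $w$ be a rich vertex with no two neighbors in the same
fragment. Then $w$ is not adjacent to distinct fragments $A$ and $B$ with
$|A|\ge4$ and $|B|\ge3$.
\end{lem}

\begin{proof}
Suppose it is. Let $v_1,\dots,v_4$ be the first four vertices of $A$, counted
from $w$, and let $T=\{v_1,\dots,v_4,u_1,u_2,u_3\}$. Let $K$ be the comb on the
first three vertices of $B$, with $f_0$ at $w$. By Lemma~\ref{lem:rules}(b), $K$
meets $T$, so it contains $u_2$ or $u_3$. Let $X=(K\cup T)+w$. In an
$X$-coloring, let $\alpha$ and $\beta$ be the colors of the boundary edges at $w$
and $v_4$. If one of $u_2,u_3$ is not in $K$, let $\gamma$ be the color of its
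boundary edge.

A 5-cycle whose pendant edges have colors $x,x,x,y,z$ in order can be colored
$z,y,z,x,y$. We apply this to the cycle $u_1v_1v_2v_3v_4$, where no pendant color
is prescribed at $u_1$. Give $wv_1,v_2u_2,v_3u_3$ colors $s_1,s_2,s_3$, and give
$f_0$ the color $\alpha+s_1$. This extends to a $K$-coloring provided that
$s_1\ne\alpha$, that $s_i\ne\gamma$ if $i\in\{2,3\}$ and $u_i\notin K$, and that
$s_1s_2s_3\beta$ has one of the forms
\[
xxxy,\quad xxyz,\quad xyzx,\quad yzxx,\quad zxxx.
\]
Since $K$ is tight, for a fixed $X$-coloring all such choices give the same value
of
\begin{equation}\label{eq:fixed}
s_1+\sum_{i:\,u_i\in K}s_i .
\end{equation}

Suppose $u_3\notin K$. By~\eqref{eq:three}, assume that $\alpha,\beta,\gamma$ are
not all equal. If $\gamma\ne\beta$, take $s_3=\beta$, fix
$s_1\notin\{\alpha,\beta\}$, and let $s_2$ be either color other than $s_1$. If
$\gamma=\beta$, take $s_1=\beta$, and let $s_2,s_3$ be the other two colors in
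either order. In each case \eqref{eq:fixed} takes two values, a contradiction.

So $u_3\in K$. If some color differs from $\alpha$, $\beta$, and (when it is
defined) $\gamma$, use it for $s_1$ and $s_2$, and let $s_3$ be either color
other than $\beta$. Again \eqref{eq:fixed} takes two values. Hence $u_2\notin K$,
and $\alpha,\beta,\gamma$ are distinct in every $X$-coloring.

Now take $(s_1,s_2,s_3)=(\beta,\alpha,\gamma)$. The word of $K$ then has
$c_0=c_j=\gamma$, where $f_j=v_3u_3$. Its other three letters sum to 0, so they
are distinct. In the $X$-coloring, a swap at the boundary edge of $u_2$ must also
change $\alpha$ or $\beta$, so it leaves those three letters alone. Thus we can
make $\gamma$ any color. Choosing $\gamma=c_3$ if $j\in\{1,2\}$, and $\gamma=c_1$
if $j=3$, creates a run of length 2. This contradicts Claim~\ref{clm:run}.
\end{proof}

The remaining step is the \hajos\ join reduction used in~\cite{CR}.

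\begin{proof}[\textbf{Proof of Theorem~\ref{thm:improved}}]
Let $G$ be a counterexample of least order. By Lemma~\ref{lem:count} with $k=9$,
some rich vertex $w$ has $p(w)\ge10$. By Lemmas~\ref{lem:same} and~\ref{lem:43},
there is a fragment $A$ such that either $|A|=6$, or $|A|=5$ and $w$ is adjacent
to both its ends. Let $S$ be $A^+$ or $A^++w$, respectively. Then $S$ is tight.
By Claim~\ref{clm:four}, it induces $P^*-e$ for some edge $e$, and it has two
boundary edges, one at each end of $e$.

Form $G'$ by contracting $S$ to a 2-vertex. The two boundary edges have the same
color in every $S$-coloring. So their outer ends are distinct, which makes $G'$
simple, and $G'$ has no 3-coloring. On the other hand, these two edges have
distinct colors in any proper coloring of the edges meeting $S$, since $P^*$ has
no 3-coloring. So for each edge $f$ of $G'$, a 3-coloring of $G-f$ gives one of
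$G'-f$. Thus $G'$ is 3-critical, and $G$ is a \hajos\ join of $P^*$ and $G'$.

The contraction removed 8 vertices and 11 edges. As $\frac{22}8>\frac{84}{31}$,
we have $a(G')<\frac{84}{31}$. Also $G'\ne P^*$, since $G$ is a counterexample.
By minimality, $G'$ is a \hajos\ join of two copies of $P^*$. But then
$a(G)=\frac{68}{25}>\frac{84}{31}$, a contradiction.
\end{proof}

\end{document}
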